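# Near-linear patience ensures no-envy

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite sequence of time slots is to be divided among $n$ agents, each of whom always values the future at least $k$ times as much as the present slot. Envy-free allocations may fail to exist if $k<n-1$. Brandl and Mackenzie (2023) showed that they exist if preferences are monotonic and $k$ is doubly exponential in $n\log n$. We show that $k=O(n\log^{61}n)$ suffices, with no monotonicity assumption. The patience required for no-envy is therefore linear in $n$, up to logarithmic factors. We also answer their question about efficiency in the negative: with three or more agents, no level of patience guarantees an allocation that is both envy-free and efficient, even under geometric discounting.

## 1 Introduction

### 1.1 Overview

How patient must a group be before its members can take turns without envy? In the model of Mackenzie and Komornik (2023), the time slots $T=\{1,2,\dots\}$ are divided among $n$ agents, each of whom values sets of slots with a probability measure. An agent is *$k$-Kakeya* if, for every slot, the later slots together are worth at least $k$ times as much as that slot. For geometric discounting with factor $\delta$, this means $\delta\ge k/(k+1)$.

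Let $\kappa(n)$ be the infimum of the levels $k$ that guarantee an envy-free allocation to any $n$ agents who are $k$-Kakeya. Identical agents who value the first slot above $1/n$ cannot avoid envy, so $\kappa(n)\ge n-1$. Brandl and Mackenzie (2023) proved that a finite level suffices for agents who weakly prefer earlier slots. Their level is $3^{2^{\Theta(n\log n)}}$. They simulate a cake-cutting protocol and lose a factor of three at each cut, and they note that this method cannot give less than an exponential bound. They close by asking whether enough patience also makes no-envy compatible with efficiency.

We determine the growth of $\kappa(n)$ up to logarithmic factors, and we answer that question.

- For an absolute constant $C$, we have $n-1\le\kappa(n)\le Cn\log^{61}n$ (Theorem 1). No preference for earlier slots is needed.
- For each $n\ge3$ there are economies of arbitrarily patient geometric discounters in which every envy-free allocation is inefficient (Theorem 2).

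The proof of Theorem 1 does not simulate a protocol. We split time into interleaved *strands* that all agents consider nearly equal. A fixed point argument turns $O(n)$ strands into an exactly envy-free partial allocation, leaving some slots unused. Using more strands, we push the unused slots so far into the future that they are negligible to everybody. This is the hardest step, because agents may discount at unrelated and changing speeds. We then truncate the allocation, which frees its strands, and repair the resulting envy with $O(n\log n)$ other strands. Since strands are recycled, the process can continue forever, and a limit gives the allocation.

### 1.2 Related literature

We discuss four topics in turn.

**Taking turns.** Mackenzie and Komornik (2023) showed that $k=n-1$ suffices for no-envy when $n=2$ and for proportionality when $n=3$. Brandl and Mackenzie (2023) showed that $k=2n-3$ always suffices for proportionality. Our Lemma 1 is a version of the greedy argument used in both papers. Our strands replace the cycles of the second paper, which require monotonicity. Its authors also report an argument, based on Bárány and Doerr (2006), that removes monotonicity while still simulating a protocol.

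**Cake cutting.** Envy-free protocols with polynomially many queries are now known (Mackenzie and Suzuki, 2026; Aziz, 2026). Simulating them at a constant factor per cut would still require exponential patience. These protocols, like that of Psomas (2026), repair small envy by adding cake to whole bundles. The empty-level argument in our Proposition 1 parallels the buffered repair of Psomas and Aziz. Aziz uses $n-1$ buffers per bundle, whereas we count in binary with $O(\log n)$ envy-free partial allocations.

**Envy and money.** With finitely many goods, small monetary subsidies eliminate envy (Halpern and Shah, 2019; Brustle et al., 2020; Dupré la Tour, Mackenzie and Suzuki, 2026). Here later slots must serve as money, although they are indivisible and valued differently by different agents. Lemma 2 adapts the fixed point approach to matching of Gale (1984) and Su (1999), with bundles choosing agents. Returning an agent's old bundle to the pool when he takes a new one is an idea of Chaudhury et al. (2021).

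**Efficiency.** A divisible cake always has an envy-free and efficient allocation (Weller, 1985), so Theorem 2 separates patient turn-taking from its continuous limit. Igarashi et al. (2024) prove an incompatibility in a different model, where finitely many items are allocated finitely many times. Our covering argument for roots of power series is in the spirit of Solomyak (1995).

## 2 Model

Section 2.1 contains what is needed to read the theorems, and Section 2.2 contains the tools for proving them. Logarithms are natural unless a base is shown. Inequalities and maxima of vectors are taken coordinatewise.

### 2.1 Concepts for the statements

**Definition 1.** An *economy* consists of agents $N=\{1,\dots,n\}$, with $n\ge2$, and a countably additive probability measure $u_i$ on $T$ for each $i\in N$. A *partial allocation* is a list $X=(X_i)_{i\in N}$ of disjoint subsets of $T$. It *uses* the slots in $\bigcup_iX_i$, and it is an *allocation* if it uses every slot.

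**Definition 2.** A partial allocation is *envy-free* if $u_i(X_i)\ge u_i(X_j)$ for all $i,j$. An allocation is *efficient* if no other allocation is weakly better for every agent and strictly better for some agent.

For $S\subseteq T$, write $u(S)=(u_i(S))_{i\in N}$ and $S_{\ge t}=\{s\in S:s\ge t\}$. Put $R(t)=u(T_{\ge t})$.

**Definition 3.** An economy is *$k$-Kakeya* if $R(t+1)\ge k\,u(\{t\})$ for all $t$. Agent $i$ has *discount factor* $\delta\in(0,1)$ if $u_i(\{t\})=(1-\delta)\delta^{t-1}$ for all $t$.

If $k>0$, then $R(t+1)\ge\frac{k}{k+1}R(t)$, so every $R_i(t)$ is positive.

### 2.2 Concepts for the proofs

If two envy-free partial allocations use disjoint sets of slots, then their agent-by-agent union is envy-free. We use this fact throughout.

**Definition 4.** A set $M\subseteq T$ is *divisible* if $u(\{t\})\le u(M_{\ge t+1})$ for all $t\in M$. A *lot* is a pair $(B,M)$ of disjoint sets, its *base* and its *reserve*, with $M$ divisible. A *filling* of the lot is a set $X$ with $B\subseteq X\subseteq B\cup M$. Given $U\in\mathbb R^N$, a set $X$ is *tight for $i$ at $U$* if $u(X)\le U$ and $u_i(X)=U_i$.

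Unions of divisible sets are divisible. If each agent holds a set that is tight for him at a common vector $U$, then there is no envy.

**Lemma 1.** *Let $(B,M)$ be a lot. If $u(B)\le U$ and $u_h(B\cup M)\ge U_h$ for some agent $h$, then some filling is tight for some agent at $U$.*

Lemma 1 does not let us choose the agent. The next lemma adjusts $U$ so that different lots go to different agents. The vector $o$ can be read as the values of outside options.

**Lemma 2.** *Let $(B_j,M_j)_{j\in J}$ be finitely many pairwise disjoint lots, and let $o\in\mathbb R_+^N$ satisfy $u(B_j)\le o$ for all $j$. Let $F$ and $H$ be disjoint sets of agents with $|F|+|H|\ge|J|$. Suppose that*

- *(a) the members of $F$ can be given fillings of distinct lots, each tight for its holder at $o$, and*
- *(b) $u_h(B_j\cup M_j)\ge o_h$ for all $h\in H$ and $j\in J$.*

*Then we can choose $U\ge o$, one filling of each lot, and distinct holders for these fillings, so that each filling is tight for its holder at $U$, every member of $F$ is a holder, and $U_i=o_i$ for every agent $i$ who is not a holder.*

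Both lemmas remain valid with any nonempty group of agents in place of $N$. Patience enters through the following supply of reserves.

**Lemma 3.** *There is an absolute constant $C_0$ with the following property. Let $K\ge n$ be an integer, let the economy be $k$-Kakeya with $k\ge C_0K\log K$, and put $r(t)=R(t)/K$. Then $T$ can be partitioned into $K$ sets, called* strands, *such that for every strand $Z$ and every $t$,*

$$0.99\,r(t)\le u(Z_{\ge t})\le1.01\,r(t)\qquad\text{and}\qquad u(\{t\})\le\frac{r(t+1)}{20\log K}.\tag{1}$$

Whenever we speak of strands, such a partition is fixed. For a strand $Z$, we call $Z_{\ge t}$ a *tail from $t$*. By (1), any subset of $T_{\ge t}$ that contains a tail from $t$ is divisible.

**Lemma 4.** *Fix a slot $t$ and a group $G$ of $g\ge1$ agents.*

*(a) Let $q\ge2$ be an integer. Any $qg$ tails from $t$ contain disjoint divisible sets $(E_i)_{i\in G}$, with no envy within $G$, such that each $E_i$ lies in $q$ of the tails and $u_i(E_i)\ge0.99\,q\,r_i(t)$.*

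*(b) Let $y\ge1$, and let $P\subseteq T_{\ge t}$ satisfy $u(P)\le yg\,r(t)$. Let $Z$ be a union of $g\lceil3\sqrt y\rceil$ strands, disjoint from $P$. Then there are disjoint sets $(Y_i)_{i\in G}$, with no envy within $G$, such that $P\subseteq\bigcup_iY_i\subseteq P\cup Z_{\ge t}$ and $u(Y_i)\le7y\,r(t)$ for each $i$.*

We call a family as in (a) a *coin of size $q$ at $t$ for $G$*, and we call its members *pieces*. Each piece satisfies $u(E_i)\le1.01\,q\,r(t)$. This bound and the one in (b) hold for all agents, including those outside $G$.

Lemmas 1–4 are proved in Appendix 1.

## 3 Results

Section 3.1 treats the existence of envy-free allocations, and Section 3.2 treats their efficiency.

### 3.1 No-envy

The construction alternates two operations. The first removes small envy using logarithmically many coins.

**Proposition 1.** *Let $A$ be a partial allocation, and let $\varepsilon\in\mathbb R_+^N$ satisfy $u_i(A_j)\le u_i(A_i)+\varepsilon_i$ for all $i,j$. Let $2^b\ge2n+2$, and let $E^0,\dots,E^{b-1}$ be envy-free partial allocations consisting of divisible sets. Suppose that $A,E^0,\dots,E^{b-1}$ use disjoint sets of slots, and that*

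$$u_i(E^l_i)>\varepsilon_i+\sum_{l'<l}u_i(E^{l'}_i)\qquad\text{for all }i\text{ and }l.\tag{2}$$

*Then some envy-free partial allocation uses every slot of $A$, and otherwise uses only slots of $E^0,\dots,E^{b-1}$.*

The proof is in Appendix 2. The second operation allocates everything up to a given date.

**Definition 5.** Let $s\le t$ be slots and $c$ an integer. The interval $[s,t)$ *can be cleared with $c$ strands* if the following holds for every union $Z$ of at least $c$ strands and every $P\subseteq T_{\ge s}\setminus Z$. Some envy-free partial allocation uses only slots of $P\cup Z_{\ge s}$, and it uses all of them except possibly some in $Z_{\ge t}$.

**Proposition 2.** *There are absolute constants $\lambda_0$ and $C_1$ with the following property. Suppose there are $K=\lambda^2n$ strands, where $\lambda\ge\lambda_0$ is an integer. Then for each $s$ there is $t>s$ such that $R(t)\le R(s)/K$ and $[s,t)$ can be cleared with $\lfloor C_1\lambda n\log^{29}n\rfloor$ strands.*

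The difficulty is that the interval must be long for every agent. While the slowest agent's remaining value halves, another agent's may halve arbitrarily many times, so we cannot spend fresh strands on each halving. Instead we hand the unused slots to the slow agents, and compensate the fast agents with earlier slots. A recursion of depth $O(\log\log n)$ reduces the number of slow agents to zero.

Alternating the two operations gives the main result.

**Theorem 1.** *There is an absolute constant $C$ such that every $k$-Kakeya economy with $k\ge Cn\log^{61}n$ has an envy-free allocation.*

Proposition 2 and Theorem 1 are proved in Appendix 3. For geometric discounting, the theorem and the lower bound in Section 1.1 read as follows.

**Corollary 1.** *An envy-free allocation exists whenever all discount factors are at least $1-1/(1+Cn\log^{61}n)$. No threshold below $1-1/n$ has this property.*

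### 3.2 Efficiency

Suppose two agents share a discount factor $\delta$ and the others are far more patient. No-envy forces the first two agents to receive exactly equal values. Efficiency forces their slots to be eventually sparse, since each would gladly trade two late slots for one earlier slot. For almost every $\delta$, these demands conflict.

**Definition 6.** A sequence $e\in\{-1,0,1\}^T$ is *$\ell$-sparse* if, for all sufficiently large $t$, the entries $e_{t+1},\dots,e_{t+\ell}$ include at most one $1$ and at most one $-1$.

**Lemma 5.** *For almost every $\delta\in(0,1)$ there is $\ell$ such that $\sum_te_t\delta^t\ne0$ for every nonzero $\ell$-sparse sequence $e$.*

**Theorem 2.** *For almost every $\delta\in(0,1)$ there is $\bar\delta\in(\delta,1)$ with the following property. If $n\ge3$, agents $1$ and $2$ have discount factor $\delta$, and all other agents have discount factors in $[\bar\delta,1)$, then no allocation is both envy-free and efficient.*

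Both are proved in Appendix 4. Since $\delta$ can be taken arbitrarily close to one, we obtain the following.

**Corollary 2.** *For every $n\ge3$ and every $k$, some $k$-Kakeya economy of $n$ geometric discounters has no envy-free and efficient allocation.*

Three agents are necessary. For two agents, no-envy coincides with proportionality, and efficient proportional allocations exist when $k\ge1$ (Brandl and Mackenzie, 2023, Corollary 1).

## 4 Discussion

Up to logarithmic factors, no-envy requires the same patience as proportionality. Agents with arbitrarily different preferences also need little more patience than identical agents. In contrast, no amount of patience reconciles no-envy with efficiency.

Theorem 1 is a statement about growth rates. Its constant is very large, and we have not optimized the exponent $61$, almost all of which comes from Proposition 2. Unlike the proof of Brandl and Mackenzie, ours uses fixed points and a compactness limit, so it does not supply a procedure for the agents to follow.

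We leave open whether $\kappa(n)=O(n)$, and whether $k=n-1$ already guarantees no-envy. The latter would imply the conjecture of Mackenzie and Komornik that this level guarantees proportionality.

## Appendix 1

This appendix proves Lemmas 1–4.

**Proof of Lemma 1.** Start from $B$ and run through $M$ in order, adding a slot whenever the value vector stays at most $U$. The resulting filling $X$ satisfies $u(X)\le U$.

Suppose that $u_i(X)<U_i$ for every $i$. Then $X\ne B\cup M$, so some slot was rejected. Since $u(\{t\})\to0$, only finitely many were. Let $t$ be the last. For some $i$, the set held at that moment together with $t$ is worth more than $U_i$. All of $M_{\ge t+1}$ was added afterwards, and it is worth at least $u_i(\{t\})$ to $i$. Hence $u_i(X)>U_i$, a contradiction. ∎

The value vectors of the fillings of a lot form a continuous image of the compact space $\{0,1\}^M$. Therefore, for each $i$, the set of vectors $U$ at which some filling is tight for $i$ is closed. We combine this with the following fixed point lemma.

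**Lemma A.** *Let $Q=[a,a']^N$ with $a<a'$, and let $J$ be finite. For $j\in J$ and $\xi\in Q$, let $D_j(\xi)\subseteq N$ be nonempty, and suppose each set $\{\xi:i\in D_j(\xi)\}$ is closed. Then there are $\xi\in Q$ and probability vectors $p_j$ supported on $D_j(\xi)$ whose* loads *$L_i=\sum_jp_j(i)$ have the following properties.*

- *(i) If $\xi_i>a$, then $L_i>1$.*
- *(ii) If $\xi_i<a'$ for all $i$, then there is an injection $\sigma:J\to N$, with $\sigma(j)\in D_j(\xi)$ for all $j$, whose image contains every agent with load at least one.*

**Proof.** Put $\theta=1+1/(2n)$. Map $(\xi,p)$ to the set of pairs $(\xi',p')$ such that $\xi_i'$ is the point of $[a,a']$ nearest to $\xi_i+L_i-\theta$, and each $p_j'$ is supported on $D_j(\xi)$. This correspondence has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point. There, $\xi_i>a$ implies $L_i\ge\theta$, and $\xi_i<a'$ implies $L_i\le\theta$. This proves (i).

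For (ii), join $j$ to $i$ when $p_j(i)>0$. If $J'\subseteq J$ has neighborhood $N'$, then $|J'|\le\theta|N'|<|N'|+1$. By Hall's theorem, some matching covers $J$. Any set of agents with loads at least one has at least as many neighbors as members, so some matching covers all such agents. Finally, if a bipartite graph has a matching covering a given set on one side and a matching covering a given set on the other, then one matching covers both (Mendelsohn and Dulmage, 1958). ∎

**Proof of Lemma 2.** If $H=\emptyset$, then $|F|=|J|$ and we take $U=o$. Otherwise let $Q=[-1,2]^N$ and $U(\xi)=o+\max(\xi,0)$. For $i\in F$, let $j(i)$ be his lot in (a). Define $D_j(\xi)$ by the first rule that applies.

1. If $j=j(i)$ and $\xi_i<0$, then $D_j(\xi)=\{i\}$.
2. If $\xi_h\ge0$ for all $h\in H$, then $D_j(\xi)=N$.
3. Otherwise, $D_j(\xi)$ is the set of agents for whom some filling of lot $j$ is tight at $U(\xi)$.

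Under rule 3, some $h\in H$ has $U_h(\xi)=o_h$, so the set is nonempty by (b) and Lemma 1. The filling in (a) is tight for $i$ at $U(\xi)$ whenever $\xi_i\le0$. Together with the closedness noted above, this shows that every set $\{\xi:i\in D_j(\xi)\}$ is closed. Apply Lemma A.

Each $i\in F$ has load at least one, by rule 1 if $\xi_i<0$ and by (i) otherwise. If $\xi_h\ge0$ for all $h\in H$, then the total load would exceed $|F|+|H|\ge|J|$, which is impossible. So rule 2 does not apply, and lot $j$ has a tight filling for each member of $D_j(\xi)$.

An agent with $\xi_i=2$ would have no tight set and hence no load, contrary to (i). So (ii) provides an injection. Its image contains $F$ and every agent with $\xi_i>0$, as required. ∎

**Proof of Lemma 3.** Put $\epsilon=10^{-3}$ and $b=\lceil C'K\log K\rceil$, where $C'$ is a large absolute constant. Choose $C_0\ge20$ so that $k\ge b/\epsilon^2$. The second part of (1) is then immediate from the Kakeya condition.

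For each agent $i$, cut $T$ into windows $[t_l,t_{l+1})$, where $t_0=1$ and $t_{l+1}$ is the first slot with $R_i(t_{l+1})\le(1-\epsilon)R_i(t_l)$. The Kakeya condition gives $R_i(t_{l+1})\ge(1-2\epsilon)R_i(t_l)$. It also shows that each slot of the window $W=[t_l,t_{l+1})$ is worth at most $R_i(t_l)/k\le\epsilon\,u_i(W)/b$ to $i$. Sort each window by decreasing $u_i$ and cut it into blocks of $b$ slots, padding the last block with private dummy slots of value zero.

Color all slots independently and uniformly with $K$ colors. Call a block bad if some color's count in it lies outside $(1\pm\epsilon)b/K$. By the Chernoff bound, this has probability at most $p=2K\exp(-\epsilon^2b/(3K))$. Each block shares slots with at most $bn$ other blocks, and $ep(bn+1)\le1$ if $C'$ is large. This is the condition of the Lovász local lemma (Erdős and Lovász, 1975), so any finite family of blocks can be kept from being bad. By compactness, some coloring has no bad block. Its color classes, without the dummies, are the strands.

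Fix a window $W$ of agent $i$. Each block's maximum value is at most the preceding block's average, and its minimum is at least the next block's average. So the maxima sum to at most $(1+\epsilon)u_i(W)/b$, and the minima sum to at least $(1-\epsilon)u_i(W)/b$. Every strand $Z$ therefore has

$$(1-\epsilon)^2u_i(W)/K\le u_i(Z\cap W)\le(1+\epsilon)^2u_i(W)/K.$$

For $t\in[t_l,t_{l+1})$, sum the lower bound over the windows from $t_{l+1}$ and the upper bound over the windows from $t_l$. This places $u_i(Z_{\ge t})/r_i(t)$ between $(1-\epsilon)^2(1-2\epsilon)$ and $(1+\epsilon)^2/(1-2\epsilon)$, which proves (1). ∎

**Proof of Lemma 4.** In both parts we apply Lemma 2 to the group $G$, with $g$ lots, $F=\emptyset$ and $H=G$. Every member is then a holder, so there is no envy within $G$.

(a) Give each lot one tail as its base and $q-1$ tails as its reserve, and take $o=0.99\,q\,r(t)$.

(b) Send each slot of $P$ independently and uniformly to one of $g$ bases. Agent $i$'s value for a base is a sum of independent terms in $[0,\mu]$, where $\mu=r_i(t)/(20\log K)$. Its mean is $u_i(P)/g$ and its variance is at most $\mu y\,r_i(t)$. By Bernstein's inequality, it deviates from its mean by more than $a=\sqrt y\,r_i(t)$ with probability at most

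$$2\exp\Big(-\frac{a^2}{2\mu y\,r_i(t)+2\mu a/3}\Big)\le2K^{-7.5}<n^{-2}.$$

So in some outcome no such deviation occurs, for any $i\in N$ and any base. Give each base a reserve of $\lceil3\sqrt y\rceil$ tails, and take $o=u(P)/g+\sqrt y\,r(t)$. A reserve is worth at least $2\sqrt y\,r(t)$, so Lemma 2 applies. Each filling is worth at most $(2y+4.04y)\,r(t)$. ∎

## Appendix 2

This appendix proves Proposition 1.

**Proof of Proposition 1.** For $\ell\in\{0,\dots,2n+1\}$, let $Y_j(\ell)$ be the union of the sets $E_j^l$ over the positions $l$ at which $\ell$ has binary digit one. Define

$$f_i(\ell)=\max_ju_i(A_j)+u_i(Y_i(\ell)).$$

By (2), $f_i(\ell)>f_i(\ell-1)+\varepsilon_i$. Since each $E^l$ is envy-free, for all $i,j$ and $\ell\ge1$ we have

$$u_i(A_j\cup Y_j(\ell))\le f_i(\ell)\qquad\text{and}\qquad u_j(A_j\cup Y_j(\ell))\ge f_j(\ell)-\varepsilon_j>f_j(\ell-1).\tag{3}$$

Extend each $f_i$ by linear interpolation to a strictly increasing function. For $\xi\in[0,2n]^N$, put $U_i(\xi)=f_i(\xi_i)$. Let $D_j(\xi)$ be the set of agents $i$ such that $\xi_i\le\xi_j+2$ and some filling of the lot $(A_j,\bigcup_lE_j^l)$ is tight for $i$ at $U(\xi)$. These conditions are closed in $\xi$.

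To see that $D_j(\xi)$ is nonempty, put $\ell=\lceil\xi_j\rceil+1$. By the second part of (3) and Lemma 1, some filling of $(A_j,Y_j(\ell))$ is tight for some agent $i$. By the first part of (3), $f_i(\xi_i)\le f_i(\ell)$. Hence $\xi_i\le\ell\le\xi_j+2$.

Apply Lemma A with $J=N$. The total load is $n$, so by (i) some coordinate of $\xi$ is zero. Suppose another coordinate equals $2n$. Then two consecutive values among the sorted coordinates differ by more than two. Let $I$ be the set of agents above this gap. Only lots $j\in I$ place load on members of $I$, so their total load is at most $|I|$. This contradicts (i).

Thus (ii) applies. Every agent receives a tight filling of a different lot, and these fillings form the required partial allocation. ∎

## Appendix 3

This appendix proves Proposition 2 and Theorem 1. Throughout, $K=\lambda^2n$ and $w=\lambda n$. We begin with two observations.

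First, the empty interval $[s,s)$ can be cleared with $3w$ strands. Add the tails of any surplus strands to $P$, and apply Lemma 4(b) with $G=N$ and $y=\lambda^2$.

Second, if $[s,t)$ and $[t,t')$ can be cleared with $c$ and $c'$ strands, then $[s,t')$ can be cleared with $c+c'$. Split the strands accordingly into $Z'$ and $Z''$. Clear the first interval with $Z'$, after adding $Z''\cap[s,t)$ to $P$. Then clear the second with $Z''$, taking the unused part of $Z'_{\ge t}$ as the new $P$.

Say that agent $i$ *drops by $D$* over $[s,t)$ if $R_i(t)\le R_i(s)/D$. Let $\mathsf A(m,D,c)$ be the following statement: every slot starts a possibly empty interval that can be cleared with $c$ strands, and over which all but at most $m$ agents drop by $D$. Here $m$ need not be an integer. Joining $p$ consecutive intervals shows that

$$\mathsf A(m,D,c)\ \text{ implies }\ \mathsf A(pm,D^p,pc).\tag{4}$$

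**Lemma B.** *There are absolute integers $\lambda_0$ and $C_2$ such that, whenever $\lambda_0\le\lambda\le x\le w$,*

$$\mathsf A(w/x,\;x,\;c)\quad\text{implies}\quad\mathsf A(w/x^{1.1},\;x^{0.19},\;2c+C_2w).$$

**Proof.** We take $\lambda_0$, and hence $x$, large enough for the numerical inequalities below. Put $m=w/x\in[1,n]$ and $g=\lfloor m\rfloor\ge m/2$.

**Step 1: Choose the dates.** Fix a slot $s_0$. The hypothesis gives consecutive intervals $[s_0,s_1)$ and $[s_1,s_2)$. For $j=1,2$, let $G_j$ be a group of exactly $g$ agents that contains everyone who fails to drop by $x$ over $[s_{j-1},s_j)$.

Let $t\ge s_0$ be the first slot such that at most $mx^{-0.1}$ agents fail to drop by $x^{0.19}$ over $[s_0,t)$. If $t\le s_2$, then $[s_0,s_2)$ is the interval we need. So assume $t>s_2$. We show that $[s_0,t)$ can be cleared with $2c+O(w)$ strands.

**Step 2: Find a threshold with few agents just below it.** Choose an even integer $q\in[40x^{0.6},41x^{0.6}]$, and put

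$$v=\max\big(2r(s_0),\,q\,r(s_1)\big),\qquad z_i=r_i(t)/v_i,\qquad H(\beta)=\{i:\beta z_i\ge1.03\}.$$

If $i\notin G_1$, then $r_i(t)\le r_i(s_1)\le r_i(s_0)/x$. Hence $v_i=2r_i(s_0)$ and $z_i\le1/(2x)$. Thus $H(\beta)\subseteq G_1$ whenever $\beta\le x$.

By the minimality of $t$, and since $R(t)\ge R(t-1)/2$, more than $mx^{-0.1}$ agents have $r_i(t)\ge\frac12x^{-0.19}r_i(s_0)$. Since $v\le q\,r(s_0)$, these agents have $z_i\ge x^{-0.79}/82$.

Put $\beta_l=100\,(9/4)^lx^{0.79}$, and let $l^*$ be the least integer with $(3/2)^{l^*}\ge x^{0.1}$. Then $\beta_{l^*}\le225x^{0.99}\le x$. We have $|H(\beta_0)|>mx^{-0.1}$ and $|H(\beta_{l^*})|\le m$. So some $l<l^*$ satisfies $|H(\beta_{l+1})|\le\frac32|H(\beta_l)|$. Put $\beta=\beta_l$, $H=H(\beta)$ and $V=H(\beta_{l+1})\setminus H$. Then

$$H\cup V\subseteq G_1,\qquad|H|>mx^{-0.1},\qquad|V|\le|H|/2,\qquad\beta z_i<0.46\ \text{ for }i\notin H\cup V.\tag{5}$$

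**Step 3: Set material aside.** Let $Z$ and $P$ be as in Definition 5. On disjoint collections of strands of $Z$, prepare the following:

1. three coins, namely one of size $2$ at $s_0$ for $N$, one of size $q$ at $s_1$ for $G_1$, and one of size $\lceil\beta\rceil$ at $t$ for $G_1$;
2. $g$ *late reserves*, each consisting of $\lceil1.03\beta\rceil$ tails from $t$;
3. a coin $E$ of size $64$ at $s_1$ for $N$;
4. $g$ *early reserves*, each consisting of $66$ tails from $s_1$;
5. $g\lceil9\sqrt x\rceil$ tails from $s_2$;
6. a union $Z'$ of $2c$ strands and a union $Z''$ of $3w$ strands.

This takes $2c+3w+O(n+gx)=2c+O(w)$ strands, which determines $C_2$.

Let $O_i$ be agent $i$'s favorite among his own pieces of the coins in item 1, and put $o_i=u_i(O_i)$. Then $o\ge0.99\,v$. The partial allocation $O$ is envy-free. For members of $G_1$, this holds because they envy no piece of any of the three coins. An agent $i\notin G_1$ has $o_i\ge1.98\,r_i(s_0)$, and he values each piece of the second and third coins at no more than $1.02\,r_i(s_0)$.

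We record three more facts.

- Every piece of the first two coins splits, by halving its set of strands, into two parts each worth at most $0.505\,v$.
- Each $h\in H$ chooses his piece of the third coin. It is worth at least $0.99\cdot1.03\,v_h>1.01\,v_h$ to him, and his other pieces are worth at most $1.01\,v_h$.
- Each late reserve $M$ satisfies $u(M)\le1.05\,\beta\,r(t)$. For $h\in H$ it also satisfies $u_h(M)\ge1.01\lceil\beta\rceil r_h(t)\ge o_h$.

**Step 4: Allocate everything else.** Let $W$ be the union of the sets $O_i$, the pieces $E_i$, and the reserves and tails in items 2, 4 and 5. Clear $[s_0,s_2)$ with $Z'$, letting

$$(P\cup Z_{\ge s_0})\setminus(W\cup Z'\cup Z''_{\ge s_2})$$

play the role of $P$. Then clear $[s_2,s_2)$ with $Z''$, letting the unused part of $Z'_{\ge s_2}$ play that role. What remains of $P\cup Z_{\ge s_0}$ is $W$, together with a set $P_1\subseteq Z''_{\ge s_2}$.

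**Step 5: Replace $P_1$ by a remainder on fewer strands.** We have $u(P_1)\le3.03\,w\,r(s_2)\le9xg\,r(s_2)$. Apply Lemma 4(b) to $P_1$ and $G_2$, with $y=9x$ and the tails in item 5. This gives sets $(Y_j)_{j\in G_2}$ that cover $P_1$ and cause no envy within $G_2$. For $i\notin G_2$,

$$u_i(Y_j)\le63x\,r_i(s_2)\le63\,r_i(s_1)\le u_i(E_i).$$

Let $F'=\{i\in G_2:u_i(Y_i)>u_i(E_i)\}$. Put $o_i'=u_i(Y_i)$ for $i\in F'$, and $o_i'=u_i(E_i)$ for all other agents. Every $Y_j$ and every $E_j$ is worth at most $o'$.

Make each $Y_j$ the base of a lot with an early reserve. Each agent values an early reserve at least as much as his piece of $E$, because $0.99\cdot66>1.01\cdot64$. So Lemma 2 applies to all of $N$, with the vector $o'$ and the sets $F'$ and $G_2\setminus F'$. Give the holders their fillings, and give each other agent $i$ the piece $E_i$. Such an agent is outside $F'$, so every agent's set is tight for him. The result is envy-free and uses all of $P_1$.

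Let $P_2$ consist of the holders' pieces of $E$ and the unused parts of items 4 and 5. It lies in at most $g(\lceil9\sqrt x\rceil+130)\le10m\sqrt x$ tails from $s_1$. The slots still to be handled are those of $P_2$, the sets $O_i$, and the late reserves.

**Step 6: Absorb $P_2$.** Group the strands of $P_2$ into batches of at most $q/2$. This splits $P_2$ into $d\le\lceil mx^{-0.1}/2\rceil$ parts, each worth at most $0.505\,v$. By (5),

$$d+|V|\le\lceil|H|/2\rceil+\lfloor|H|/2\rfloor=|H|.\tag{6}$$

Make each part the base of a lot with its own late reserve.

We now work in rounds. We maintain a vector $U\ge o$ and a set $F$ of agents who hold fillings of distinct lots, each tight for its holder at $U$, with $U_i=o_i$ for $i\notin F$. Initially $U=o$ and $F=\emptyset$. A round has two parts.

- Apply Lemma 2 to all current lots, with the vector $U$ and the sets $F$ and $H\setminus F$. Update $U$, and let $F$ be the new set of holders. It contains the old one.
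- For each agent $i$ who has just joined $F$ and whose set $O_i$ comes from one of the first two coins, split $O_i$ into two parts worth at most $0.505\,v$ each. Make each part the base of a new lot with its own late reserve.

Stop when a round creates no new lot.

We check that every round can be carried out. By (5), an agent $i\notin H\cup V$ values any filling at no more than

$$(0.505+1.05\,\beta z_i)\,v_i<0.99\,v_i\le U_i,$$

so he never joins $F$. Members of $H$ chose the third coin, so only members of $V$ create new lots. By (6), the number of lots is therefore always at most

$$d+2|F\cap V|\le|H|+|F\cap V|=|F|+|H\setminus F|\le g.$$

This gives the counting hypothesis of Lemma 2, and it shows that the late reserves suffice. Every base is worth at most $0.505\,v\le U$. Hypothesis (a) is part of what we maintain, and (b) holds because $U_h=o_h$ for $h\in H\setminus F$.

Each agent joins $F$ at most once, so the process stops. At that point every lot is held. Give the members of $F$ their fillings, and give each other agent $i$ the set $O_i$. Every agent's set is tight for him at $U$, so there is no envy.

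The only slots left unused lie in late reserves or in pieces of the third coin, and hence in $Z_{\ge t}$. The union of the partial allocations from Steps 4–6 therefore clears $[s_0,t)$. ∎

**Proof of Proposition 2.** Put $x_0=\lambda$ and $c_0=3w$. Since $w/x_0=n$, the empty interval shows that $\mathsf A(w/x_0,x_0,c_0)$ holds. Define $x_{j+1}=x_j^{1.09}$ and $c_{j+1}=12c_j+6C_2w$.

Suppose that $x_j\le w$ and $\mathsf A(w/x_j,x_j,c_j)$ holds. Lemma B and (4) with $p=6$ give $\mathsf A(6w/x_j^{1.1},x_j^{1.14},c_{j+1})$. For large $\lambda_0$, this implies $\mathsf A(w/x_{j+1},x_{j+1},c_{j+1})$.

Let $j$ be the first index with $x_j>w$. Then $1.09^{j-1}\le\log w/\log\lambda\le1+\log n$. Since $1.09^{29}>12$, we get $c_j=O(12^jw)=O(w\log^{29}n)$, with constants independent of $\lambda$. Since $w/x_j<1$, every agent drops by $w$ over the corresponding intervals. Two consecutive such intervals give a drop of $w^2\ge K$. ∎

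**Proof of Theorem 1.** Put $b=\lceil\log_2(2n+2)\rceil$. Let $\lambda$ be the least even integer that is at least $\max\{\lambda_0,\,4,\,2b(2+C_1\log^{29}n)\}$, and put $c=\lfloor C_1\lambda n\log^{29}n\rfloor$. Then $b(2n+c)\le K/2$ and $C_0K\log K=O(n\log^{61}n)$. So for a suitable $C$, Lemma 3 provides $K$ strands. Divide them into two equal families, numbered $0$ and $1$.

By Proposition 2 there are slots $1=t_0<t_1<\cdots$ such that $R(t_{j+1})\le r(t_j)$ and each $[t_j,t_{j+1})$ can be cleared with $c$ strands.

We construct envy-free partial allocations $X^0,X^1,\dots$ with two properties: $X^p$ uses every slot before $t_{pb}$, and from $t_{pb}$ on it uses only strands in family $p\bmod2$. Let $X^0$ be empty. Given $X^p$, write $s=t_{pb}$ and $s'=t_{(p+1)b}$. The other family is unused from $s$ on.

*Truncate.* Put $A_i=X_i^p\cap[1,s')$. Agent $i$'s envy in $A$ is at most $\varepsilon_i=R_i(s')$.

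*Repair.* On $2nb$ strands of the other family, form coins $E^0,\dots,E^{b-1}$ of size $2$ for $N$, with $E^l$ at the slot $t_{(p+1)b-1-l}$. Consider the coin at $t_j$. Agent $i$'s piece is worth at least $1.98\,r_i(t_j)$ to him. The sum of $\varepsilon_i$ and his pieces of the coins at later slots is at most

$$R_i(t_{j+1})+2.02\sum_{j'>j}r_i(t_{j'})\le\Big(1+\frac{4.04}{K}\Big)R_i(t_{j+1})\le1.5\,r_i(t_j).$$

So (2) holds. Proposition 1 gives an envy-free partial allocation $A'$ that uses all slots of $A$, and otherwise only slots of these coins.

*Clear.* Let $Z$ be the union of $bc$ further strands of the other family. Let $P$ be the set of slots in $[s,s')\setminus Z$ that $A'$ does not use. Clear $[s,s')$ with $Z$ and $P$, and let $X^{p+1}$ be the union of the result with $A'$. It is envy-free and uses every slot before $s'$. From $s'$ on, it uses only the other family.

By a diagonal argument, there is a subsequence of $(X^p)$ along which the holder of each slot is eventually constant. This defines an allocation $X$. Since $R(t)\to0$, each $u_i(X_j^p)$ converges to $u_i(X_j)$ along the subsequence. Hence $X$ is envy-free. ∎

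## Appendix 4

This appendix proves Lemma 5 and Theorem 2.

**Proof of Lemma 5.** It suffices to fix $a\in(0,1)$ and find one $\ell$ that works for almost every $\delta\in(0,a]$. Choose $a<a_1<a_2<1$.

Let $f$ be a polynomial with coefficients in $\{-1,0,1\}$ and $f(0)\ne0$. Then $|f|\le1/(1-a_2)$ on the disc $|z|\le a_2$. By Jensen's formula, $f$ has at most $M$ zeros in $|z|\le a_1$, counted with multiplicity, where $M\ge1$ does not depend on $f$. Write $f(z)=\tilde f(z)\prod_j(z-z_j)$, with the product over these zeros.

We have $|\tilde f(0)|\ge1$. By the maximum principle, $|\tilde f|\le B=(1-a_2)^{-1}(a_2-a_1)^{-M}$ on $|z|\le a_2$. The function $\log(B/|\tilde f|)$ is nonnegative and harmonic on $|z|<a_1$. Harnack's inequality therefore gives $|\tilde f|\ge\eta_0$ on $|z|\le a$, for some $\eta_0>0$ independent of $f$.

If $0<\eta<1$ and $|f(\delta)|\le\eta_0\eta$ for some $\delta\in(0,a]$, it follows that $\delta$ lies within $\eta^{1/M}$ of some $z_j$. Thus

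$$\operatorname{Leb}\{\delta\in(0,a]:|f(\delta)|\le\eta_0\eta\}\le2M\eta^{1/M}.\tag{7}$$

Choose $\ell$ with $(\ell+1)^2a^{\ell/M}<1$. Fix $t_0$, and consider the sequences that have a nonzero entry at or before $t_0$ and satisfy the condition in Definition 6 for all $t\ge t_0$. They have at most $3^{t_0}(\ell+1)^{2j}$ different prefixes of length $t_0+j\ell$.

Suppose $\sum_te_t\delta^t=0$ for such a sequence, with $\delta\in(0,a]$. Dividing the polynomial of its prefix by its lowest power gives a polynomial $f$ as above, with $|f(\delta)|\le a^{j\ell}/(1-a)$. By (7), all such $\delta$ lie in a set of measure $O\big((\ell+1)^{2j}a^{j\ell/M}\big)$. This tends to zero as $j\to\infty$. A countable union over $t_0$ completes the proof. ∎

**Proof of Theorem 2.** Take $\delta$ and $\ell$ as in Lemma 5. Choose an integer $L\ge1$ with $2\delta^L<1$, and then $\bar\delta\in(\delta,1)$ with $2\bar\delta^{\,2L+\ell+2}>1$. Suppose $X$ is envy-free and efficient. By no-envy, every agent holds some slot. Let $S=\bigcup_{i\ge3}X_i$.

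For $s\in S$, let $I_s=\{s+L,\dots,s+2L+\ell+2\}$. Each of agents $1$ and $2$ holds at most one slot of $I_s$. Otherwise he could trade two such slots for $s$. He would gain because $2\delta^L<1$, and the holder of $s$ would gain by the choice of $\bar\delta$, contradicting efficiency.

In particular, one of $s+L$, $s+L+1$ and $s+L+2$ belongs to $S$. So $S$ contains an infinite increasing sequence $s_1,s_2,\dots$ with gaps at most $L+2$.

Given $t\ge s_1+L$, take the last $j$ with $s_j+L\le t$. Then $t<s_j+2L+2$, so $\{t+1,\dots,t+\ell\}\subseteq I_{s_j}$. The sequence $e=\mathbf 1_{X_1}-\mathbf 1_{X_2}$ is therefore nonzero and $\ell$-sparse. But agents $1$ and $2$ have the same utility function and do not envy each other, so $\sum_te_t\delta^t=0$. This contradicts Lemma 5. ∎
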